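\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Pointless curves]{Pointless curves of genus $q^{2/3+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
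We show that over every finite field $\F_q$ there are curves without
rational points of every genus $g\ge q^{2/3+o(1)}$. Thus a pointless
curve of genus $g$ exists over $\F_q$ whenever $q\le g^{3/2-o(1)}$.
We also show that when $q$ is a fourth power there is a pointless smooth
plane curve over $\F_q$ of degree at most $3(q^{1/4}+1)$, which is
optimal up to the factor~$3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

How large must the genus of a curve over $\F_q$ be before the curve can
fail to have a rational point? Howe, Lauter, and Top~\cite{HLT} call a
curve with no rational points {\em pointless}, and they raised the
question in the following form.

\begin{problem}
For a given $g$, find all prime powers $q$ for which some curve of
genus $g$ over $\F_q$ is pointless.
\end{problem}

No $q$ qualifies when $g\le1$, and for $g=2$ the answer is $q\le 11$
\cite{Stark,MaisnerNart}. The main theorems of~\cite{HLT} give the answer
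for $g=3$ (namely $q\le25$, $q=29$, and $q=32$) and for $g=4$ (namely
$q\le49$). In general the Weil bound forces $q<4g^2$, but the existence
results cover a much shorter range. After work of Anbar and
Stichtenoth~\cite{AnbarStichtenoth} and of Becker and
Glass~\cite{BeckerGlass}, Pogildiakov~\cite{Pogildiakov} showed that for
$g\ge 2$ every odd $q\le 2g+3$ and every even $q\le g+1$ qualifies. The
pigeonhole argument of Stepanov~\cite{Stepanov}, which produces
squarefree polynomials of degree $O(p/\log p)$ whose values on $\F_p$ are
all nonzero squares, can gain a logarithm but not a power.

In this paper we gain a power of $g$, with no restriction on the field.

\begin{thm}
\label{T-main}
Let $\eps>0$. If $g$ is sufficiently large in terms of $\eps$, then there
is a pointless genus-$g$ curve over $\F_q$ for every prime power
$q\le g^{3/2-\eps}$.
\end{thm}

Howe, Lauter, and Top also determine the fields over which there is a
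pointless smooth plane quartic. For plane curves of higher degree we
prove the following.

\begin{thm}
\label{T-plane}
Let $q=r^4$, where $r$ is a prime power. The least degree of a pointless
smooth plane curve over $\F_q$ is greater than $r+1$. It is at most
$2(r+1)$ if $r$ is odd, and at most $3(r+1)$ if $r$ is even.
\end{thm}

Theorem~\ref{T-main} comes from a more precise result.

\begin{thm}
\label{T-specific}
There is an absolute constant $c$ with the following properties.
\begin{enumerate}
\item For every prime power $q$ and every odd prime $d$, there is a
pointless curve over $\F_q$ of genus at most
$d^{cd}\,q^{\frac23+\frac1{3d}}$.
\item For every prime power $q\ge3$, there are pointless curves over
$\F_q$ of every genus
$$g\ge q^{2/3}\exp\bigl(c\sqrt{\log q\,\log\log q}\,\bigr).$$
\end{enumerate}
\end{thm}

The curves in part (1) are twists of reductions of Shimura curves over a
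totally real field $F$ of degree~$d$. Rational points on such a curve are
governed by quaternions whose traces $a$ are integers of $F$ with all
conjugates of size at most about $q^{1/(2d)}$. We rule these quaternions
out by a congruence on the single rational integer $\Tr_{F/\BQ}a$. The
main step is to find a large congruence subgroup on which this integer
behaves like a homomorphism, because the congruence can then be imposed
by passing to a cyclic cover of small degree.

The best conceivable result is that pointless curves exist in every genus
above a constant multiple of $\sqrt q$. For fourth powers this follows
from Theorem~\ref{T-plane} and Fact~\ref{F-double} below. For general $q$
we can neither prove nor disprove it, and in particular we do not know
whether the exponent $2/3$ can be lowered for prime fields.

Several earlier works are close to ours. Yekhanin~\cite{Yekhanin} found
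pointless Fermat curves of degree $q^{1/3+o(1)}$, and hence of genus
$q^{2/3+o(1)}$, for a sparse sequence of powers $q$ of any fixed prime
$p>3$. He concluded that the lower limit, as $q\to\infty$, of $\log_q$ of
the least degree of a pointless smooth plane curve lies between $1/4$ and
$1/3$. Theorem~\ref{T-plane} shows that it equals $1/4$. The description
of points on Shimura curves over finite fields by elliptic elements of
quaternion groups is due to Ihara~\cite{Ihara}. Local points on twists of
modular and Shimura curves over $\BQ$ are studied
in~\cite{RSY,Ozman,Stankewicz,FreitasMocanu}, and our use of the
congruence relation to count points on a twist follows
\cite{RSY,Stankewicz}. Our congruence subgroup exploits an inflection
point of the trace function on a torus. Degeneracies of the same kind
account for the large twisted Kloosterman sums of Knightly and
Li~\cite{KnightlyLi} and for the large traces of Hecke operators of Jung
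and Sardari~\cite{JungSardari}.

Section~\ref{S-criterion} recalls what we need about Shimura curves and
gives a criterion for a twist to be pointless. Section~\ref{S-proof}
proves Theorems~\ref{T-main} and~\ref{T-specific}.
Section~\ref{S-plane} exhibits the curves of Theorem~\ref{T-plane}.

\subsubsection*{Conventions}
Curves over finite fields are smooth, projective, and geometrically
irreducible. Shimura curves may be disconnected. We write $\tr$ for the
trace of a matrix and $\Tr$ for the trace of a field extension. Constants
implied by the $O$-notation are absolute.

\section{A criterion for constructing pointless curves}
\label{S-criterion}

Let $F$ be a totally real field of odd degree $d\ge3$, with ring of
integers $\calO$, discriminant $D$, and ring of finite adeles
$\widehat F$. Write $F_+^\times$ for its group of totally positive
elements. Fix a real place $\tau$, and let $B$ be the quaternion algebra
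over $F$ ramified at the other $d-1$ real places and nowhere else. Fix
isomorphisms $B\otimes_{F,\tau}\BR\cong M_2(\BR)$ and
$B\otimes_F\widehat F\cong M_2(\widehat F)$. Put $G=\GL_2(\widehat F)$,
and let $Z=\widehat F^\times$ be its center.

For a compact open subgroup $K=\prod K_\fraks$ of $G$, the Shimura curve
$$X_K=B^\times\backslash\bigl((\BC\smallsetminus\BR)\times G\bigr)/ZK$$
is a finite union of compact Riemann surfaces. We write its points as
$[z,h]$, with $z$ in the upper half-plane $\calH$ and $h\in G$. Let
$\Gamma_K$ be the group of elements of $B^\times\cap ZK$ with totally
positive reduced norm. We will use three standard facts.

\begin{fact}[Strong approximation; see {\cite[Ch.~28]{Voight}}]
\label{F-components}
The map $[z,h]\mapsto\det h$ identifies the set of components of $X_K$
with $\widehat F^\times/F_+^\times\det(ZK)$. The component with trivial
class is $\Gamma_K\backslash\calH$.
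\end{fact}

\begin{fact}[Shimizu~\cite{Shimizu}; see {\cite[Ch.~39]{Voight}}]
\label{F-area}
Let $\Gamma(1)$ be the group of elements of reduced norm $1$ in the
maximal order $B\cap M_2(\widehat\calO)$. The hyperbolic area of
$\Gamma(1)\backslash\calH$ is $8\pi\,\zeta_F(2)D^{3/2}/(4\pi^2)^d$.
\end{fact}

Now let $\frakp$ be a prime of $F$ with residue field $\F_p$, and suppose
that $K_\frakp=\GL_2(\calO_\frakp)$. Let $\Delta_j$ be the set of
matrices in $M_2(\calO_\frakp)$ whose determinant has valuation~$j$,
viewed as elements of $G$ with all other components equal to~$1$. The
Hecke correspondence $T$ sends $[z,h]$ to $\sum[z,h\delta]$, where
$\delta$ runs over the $p+1$ classes in $\Delta_1/K_\frakp$. Let $N$ be
the group of elements $w\in G$ that normalize $K$ and have $w_\frakp=1$.
It acts on $X_K$, through a finite quotient, by $[z,h]\mapsto[z,hw]$. Fix
a prime $\lambda\ne p$.

\begin{fact}[Good reduction and the congruence relation
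\cite{Shimura,Morita,Carayol}]
\label{F-reduction}
There is a smooth projective $\F_p$-scheme $Y$ of pure dimension $1$, on
which $N$ acts through a finite group of $\F_p$-automorphisms, with the
following properties. Let $\overline Y$ be its base extension to
$\overline\F_p$ and let $\Frob$ be its $p$-power Frobenius endomorphism.
\begin{enumerate}
\item There is an $N$-equivariant, genus-preserving bijection between the
components of $\overline Y$ and those of $X_K$. Under it, $\Frob$
multiplies the class of a component by a uniformizer at~$\frakp$.
\item There are $N$-equivariant isomorphisms
$H^i(X_K,\BQ_\lambda)\cong H^i(\overline Y,\BQ_\lambda)$, for $i=0,1,2$,
under which $T=\Phi+p\,\Phi^{-1}$, where $\Phi=\Frob^*$.
\end{enumerate}
\end{fact}

In \cite{Carayol}, where the congruence relation is in \S10.3, the level
away from $\frakp$ is small and one does not divide by $Z$, so that a
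central translation appears in the relation; see also
\cite[\S1]{Nekovar}. To get the form above, take a small enough open
subgroup $K'\subseteq K$ that is normalized by $N$ and has
$K'_\frakp=K_\frakp$. Let $Y$ be the quotient of the special fiber at
level $K'$ by the finite group of automorphisms induced by $ZK$. This
quotient is smooth, its cohomology is the space of $ZK$-invariants, and
central translations act trivially on it.

Our criterion involves only the algebra $B$.

\begin{lem}
\label{L-criterion}
With notation as above, let $m\ge1$ and $w\in N$. Suppose that
\begin{enumerate}
\item[(a)] $\det(w\delta)\in F_+^\times\det(ZK)$ for every
$\delta\in\Delta_m$, and
\item[(b)] no element of $B^\times$ that fixes a point of $\calH$ is
conjugate in $G$ to an element of $Zw\Delta_mK$.
\end{enumerate}
Then there is a pointless curve over $\F_{p^m}$ with the same genus as
$\Gamma_K\backslash\calH$.
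\end{lem}

\begin{proof}
Write $W$ for the automorphisms of $X_K$ and $Y$ given by $w$, and also
for their pullbacks on cohomology. Note that $W$ commutes with $T$ and
with $\Phi$. For an operator $A$ on cohomology, put
$L(A)=\sum_i(-1)^i\tr(A\mid H^i)$.

The correspondence $WT^m$ sends $[z,h]$ to a sum of points
$[z,hw\delta]$ with $\delta\in\Delta_m$. If $[z,hw\delta]=[z,h]$ for some
$\delta\in\Delta_m$, then there is a $\gamma\in B^\times$ with
$\gamma z=z$ and $h^{-1}\gamma h\in Zw\delta K$, contrary to~(b). Thus
the correspondence does not meet the diagonal of $X_K\times X_K$, and the
Lefschetz formula gives $L(WT^m)=0$. By Fact~\ref{F-reduction},
\begin{equation}
\label{E-sum}
\sum_{j=0}^m\binom mj\,p^j\,L(W\Phi^{m-2j})=0.
\end{equation}

We claim that every term of this sum is nonnegative. For $k>0$, the
number $L(W^{\pm1}\Phi^k)$ counts the fixed points of
$W^{\pm1}\circ\Frob^k$ on $\overline Y$. The operator $p^kW\Phi^{-k}$ is
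the pushforward by $W^{-1}\circ\Frob^k$, so Poincar\'e duality gives
$p^kL(W\Phi^{-k})=L(W^{-1}\Phi^k)\ge0$. The term $L(W)$ occurs only when
$m$ is even. In that case $\Delta_m$ contains a scalar matrix, so the
preceding paragraph shows that $W$ has no fixed point on $X_K$, and
$L(W)=0$. This proves the claim.

All terms of \eqref{E-sum} therefore vanish. Taking $j=0$, we find that
$W\circ\Frob^m$ has no fixed point on $\overline Y$. By (a) and
Facts~\ref{F-components} and~\ref{F-reduction}, this map sends each
component of $\overline Y$ to itself. Since $W$ has finite order and is
defined over $\F_p$, Galois descent provides a twist of $Y$ over
$\F_{p^m}$ whose Frobenius endomorphism is $W\circ\Frob^m$. Each
geometric component of this twist is defined over $\F_{p^m}$ and is
pointless, and one of them has the genus of $\Gamma_K\backslash\calH$.
\end{proof}

The following rough count explains how we will choose $K$; the proofs do
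not depend on it. Suppose that $\frakp^m$ has a generator $\varpi$ whose
conjugates are all about $q^{1/d}$, where $q=p^m$. An element $\gamma$ of
norm $\varpi$ that violates (b) has a trace $a$ with $|\Tr a|$ at most
about $q^{1/(2d)}$. We take a slightly larger integer $M$ and try to
force $\Tr a$ to be near $M/2$ modulo~$M$.

If $\gamma$ is triangular modulo $M$ with eigenvalue $t$, then
$a\equiv t+\varpi/t$. Triangularity costs an index of $M^d\approx\sqrt q$,
and prescribing $t$ costs as much again, which leads only to genus
about~$q$. But if $t=t_0\exp x$ with $t_0^2=-\varpi$, then
$$t+\varpi/t=2t_0\bigl(x+x^3/6+\cdots\bigr)$$
has no quadratic term. On the subgroup $x\equiv0\bmod M^{1/3}$, which
costs only $M^{d/3}$, the map $x\mapsto\Tr a\bmod M$ is therefore a
homomorphism onto a group of order $M^{2/3}$. Passing to its kernel
brings the total index to $M^{4d/3+2/3}\approx q^{2/3+1/(3d)}$.

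\section{Proofs of the theorems}
\label{S-proof}

We begin with the first part of Theorem~\ref{T-specific}. The second part
and Theorem~\ref{T-main} will follow quickly from it.

\begin{proof}[Proof of Theorem~{\rm\ref{T-specific}(1)}]
Write $q=p^m$ with $p$ prime. We will establish five statements, each of
which uses the notation of those before it.
\begin{enumerate}
\item\label{field}
There are an integer $f\le d^{O(1)}$, a totally real field
$F\subset\BQ(\zeta_f)$ of degree $d$ and discriminant $D\le f^d$, and a
prime $\ell\neq p$ with $2d<\ell\le f$, such that $p$ splits completely
in $F$ and $\ell$ is totally ramified in~$F$.

\item\label{element}
Let $\frakp$ be a prime of $F$ over $p$, let $\frakl$ be the prime over
$\ell$, and put $\rho=df^{3/2}q^{1/d}$. There is an element
$\varpi\in\calO$, all of whose conjugates lie in the interval $(0,8\rho)$,
such that $\varpi\calO=\frakp^m\frakr$ with $\frakr$ an integral ideal
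coprime to $\frakp\frakl$.

\item\label{local}
Let $n$ be the least power of $\ell$ with $n^6\ge18d\sqrt\rho$, and put
$\sigma=\left(\begin{smallmatrix}0&-1\\ \varpi&0\end{smallmatrix}\right)$.
There are an open subgroup $K_\frakl$ of $\GL_2(\calO_\frakl)$, which
contains the scalars $\calO_\frakl^\times$ and has index at most
$2n^{8d+4}$, and an element $\kappa\in\GL_2(\calO_\frakl)$ with square
determinant, such that $\sigma$ and $\kappa$ normalize $K_\frakl$ and
\begin{equation}
\label{E-congruence}
2\Tr_{F_\frakl/\BQ_\ell}(\tr\sigma k)\equiv\pm n^2\pmod{n^6}
\quad\text{for all $k\in\kappa K_\frakl$ with $\det k=1$.}
\end{equation}

\item\label{global}
There are a group $K$ with component $K_\frakl$ at $\frakl$, and an
element $w$, that satisfy the hypotheses of Lemma~\ref{L-criterion}.

\item\label{genus}
For this $K$, the genus of $\Gamma_K\backslash\calH$ is at most
$d^{O(d)}q^{2/3+1/(3d)}$.
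\end{enumerate}
The result follows from the last two statements and
Lemma~\ref{L-criterion}.

\subsubsection*{Statement~\ref{field}}
Linnik's theorem~\cite{Linnik} says that every invertible residue class
modulo an integer $M\ge2$ contains a prime of size $M^{O(1)}$. Apply it
to the classes of $1$, $1+d$, and $1+2d$ modulo $d^2$. We obtain two
distinct primes $\ell_1,\ell_2\le d^{O(1)}$ that are congruent to $1$
modulo $d$ and different from~$p$. Both exceed $2d$, because $d+1$ is
even.

Put $f=\ell_1\ell_2$. The field $\BQ(\zeta_f)$ has a subfield with Galois
group $(\BZ/d\BZ)^2$ over~$\BQ$. The prime $p$ is unramified there, and
its Frobenius element lies in some subgroup of order~$d$. Let $F$ be the
fixed field of this subgroup. Then $p$ splits completely in $F$, and $F$
is totally real because it is Galois of odd degree. The
conductor-discriminant formula gives $D\le f^{d-1}$. Some prime $\ell$
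ramifies in $F$. It must be $\ell_1$ or $\ell_2$, and it is totally
ramified because $F$ is Galois of prime degree.

\subsubsection*{Statement~\ref{element}}
Embed $F$ in $\BR^d$ by its real places, and let $\|\cdot\|$ be the
maximum norm. The lattice $\Lambda=\frakp^m$ has covolume $q\sqrt D$, so
by Minkowski's theorem it contains an element $\theta\ne0$ with
$\|\theta\|\le f^{1/2}q^{1/d}$. The traces from $\BQ(\zeta_f)$ to $F$ of
the $f$-th roots of unity lie in $\calO$, span $F$ over $\BQ$, and have
length at most~$f$. Multiplying $d$ independent ones by $\theta$, we get
$d$ independent vectors in $\Lambda$ of length at most $\rho/d$. Every
point of $\BR^d$ is within $\rho/2$ of the sublattice they generate. It
follows that $\Lambda$ is generated by vectors of length at most
$\rho/2$.

Among these generators choose $y_1\notin\frakp\Lambda$ and
$y_2\notin\frakl\Lambda$. One of $y_1$, $y_2$, and $y_1+y_2$ lies in
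neither $\frakp\Lambda$ nor $\frakl\Lambda$. Call it $y$, and note that
$\|y\|\le\rho$. Choose $x\in\Lambda$ within $\rho/2$ of
$(4\rho,\ldots,4\rho)$. All conjugates of the four elements
$$x,\quad x+y,\quad x+2y,\quad x+3y$$
lie in $(0,8\rho)$. No two consecutive elements of this list lie in
$\frakp\Lambda$, so at most two of the four do. At most one lies in
$\frakl\Lambda$, because $\ell>3$. We take $\varpi$ to be one that lies
in neither.

\subsubsection*{Statement~\ref{local}}
The ring $\calO_\frakl=\calO\otimes\BZ_\ell$ is local and is free of
rank $d$ over $\BZ_\ell$. The elements $2$, $d$, and $\varpi$ are units
in it, and $n$ is not, since $n>1$.

Let $A=\calO_\frakl[\sigma]$, where $\sigma^2=-\varpi$, and let
$u\mapsto\bar u$ be the involution of $A$ over $\calO_\frakl$ that
negates $\sigma$. Put
$\iota=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Then
$M_2(\calO_\frakl)=A\oplus A\iota$, and for $u,v\in A$ we have
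$$\iota u=\bar u\iota,\qquad \tr(u+v\iota)=u+\bar u,\qquad
\det(u+v\iota)=u\bar u-v\bar v.$$
Let $U$ be the set of matrices
$$k=\alpha+n^2\beta\sigma+n^3v\iota,\qquad
\alpha\in\calO_\frakl^\times,\quad\beta\in\calO_\frakl,\quad v\in A.$$
For such a matrix,
\begin{equation}
\label{E-dettr}
\det k=\alpha^2+n^4\varpi\beta^2-n^6v\bar v
\qquad\text{and}\qquad
\tr\sigma k=-2n^2\varpi\beta.
\end{equation}
In particular $\det k$ is a unit, and
$k^{-1}=(\alpha-n^2\beta\sigma-n^3v\iota)/\det k$ lies in~$U$.

Suppose $k'\in U$ has coordinates $\alpha',\beta',v'$. The component of
$kk'$ in $A\iota$ is divisible by $n^3$, and its component in $A$ is
$$\alpha\alpha'-n^4\varpi\beta\beta'
+n^2(\alpha\beta'+\alpha'\beta)\sigma+n^6v\bar v'.$$
So $kk'$ lies in $U$, and its coordinates satisfy
$$\alpha''\equiv\alpha\alpha'\pmod{n^4},\qquad
\beta''\equiv\alpha\beta'+\alpha'\beta\pmod{n^4}.$$
Thus $U$ is an open subgroup of $\GL_2(\calO_\frakl)$, and
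$$\varphi\colon U\to\BZ_\ell/n^4\BZ_\ell,\qquad
\varphi(k)=\Tr_{F_\frakl/\BQ_\ell}(\varpi\beta/\alpha)$$
is a continuous homomorphism. We set
$$K_\frakl=\ker\varphi,\qquad \kappa=1+\frac{n^2}{4d\varpi}\,\sigma.$$

The group $K_\frakl$ contains the scalars. Conjugation by $\sigma$ fixes
$\alpha$ and $\beta$ and negates~$v$, so $\sigma$ normalizes $K_\frakl$.
So does $\kappa$, because it lies in $U$. We have
$\det\kappa\equiv1\bmod n^4$, so $\det\kappa$ is a square by Hensel's
lemma.

The group $U$ contains $1+n^3M_2(\calO_\frakl)$. Its image modulo $n^3$
is parametrized by $\alpha\bmod n^3$ and $\beta\bmod n$, and so has
$(1-1/\ell)n^{4d}$ elements. Since $\GL_2(\calO_\frakl/n^3\calO_\frakl)$
has at most $n^{12d}$ elements, the index of $U$ is at most $2n^{8d}$.
Hence the index of $K_\frakl$ is at most $2n^{8d+4}$.

Finally, suppose that $k\in\kappa K_\frakl$ has determinant~$1$. Then
$\varphi(k)=\varphi(\kappa)=1/4$. By \eqref{E-dettr} we have
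$(\alpha-1)(\alpha+1)\equiv0\bmod n^4$. One of the two factors is a unit,
so $\alpha\equiv\pm1\bmod n^4$. Therefore
$\Tr(\varpi\beta)\equiv\pm1/4\bmod n^4$, and \eqref{E-congruence} follows
from the second formula in~\eqref{E-dettr}.

\subsubsection*{Statement~\ref{global}}
Consider the group of elements of $F^\times$ that have even valuation at
every prime, taken modulo squares. It is finite, because $\calO^\times$
is finitely generated and the class group is finite. Each nontrivial
class is a nonsquare in infinitely many completions of~$F$. So there is a
finite set $S$ of primes, containing neither $\frakp$ nor $\frakl$, with
the following property: an element of $F^\times$ that has even valuation
everywhere and is a square in $F_\fraks$ for all $\fraks\in S$ is a
square in~$F$.

For $\fraks\ne\frakp,\frakl$, let $I_\fraks$ be the group of matrices in
$\GL_2(\calO_\fraks)$ whose lower left entry lies in
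$\varpi\calO_\fraks$. This is all of $\GL_2(\calO_\fraks)$ unless
$\fraks$ divides $\frakr$. It is normalized by $\sigma$, because
$$\sigma\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}\sigma^{-1}
=\begin{pmatrix}x_4&-x_3/\varpi\\-\varpi x_2&x_1\end{pmatrix}.$$
Let $K_\fraks$ be the group of elements of $I_\fraks$ with square
determinant if $\fraks\in S$, and let $K_\fraks=I_\fraks$ otherwise.
Together with $K_\frakl$ and $K_\frakp=\GL_2(\calO_\frakp)$, these groups
define a compact open subgroup $K$ of~$G$. Define $w\in G$ by
$$w_\frakp=1,\qquad w_\frakl=\sigma\kappa,\qquad
w_\fraks=\sigma\quad\text{for $\fraks\ne\frakp,\frakl$.}$$
Then $w$ normalizes $K$, so $w\in N$.

For $\delta\in\Delta_m$, the idele $\det(w\delta)/\varpi$ is a unit at
$\frakp$, is the square of a unit at $\frakl$, and is $1$ elsewhere. It
therefore lies in $\det(ZK)$. Since $\varpi$ is totally positive,
hypothesis~(a) holds.

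To check hypothesis (b), suppose that $\gamma\in B^\times$ fixes a point
of $\calH$ and that
$$h^{-1}\gamma h=\xi\,w\,\delta\,k\qquad
\text{with $h\in G$, $\xi\in Z$, $\delta\in\Delta_m$, and $k\in K$.}$$
Taking determinants, we see that $\nrd(\gamma)/\varpi$ is the product of
$\xi^2$ with an element of $\widehat\calO^\times$ that is a square at
every prime in~$S$. By the choice of $S$ it is a square in~$F$. After
dividing $\gamma$ and $\xi$ by its square root, we may assume that
$\nrd\gamma=\varpi$. Then $\xi^2$ lies in $\widehat\calO^\times$, and so
does~$\xi$. The matrix $\xi w\delta k$ is now integral at every prime, so
the reduced trace $a$ of $\gamma$ lies in~$\calO$.

We have $a^2\le4\varpi$ at every real place of $F$. At $\tau$ this holds
because $\gamma$ fixes a point of $\calH$, and at the other places it
holds because $B$ is ramified there. The rational integer
$t=\Tr_{F/\BQ}a$ therefore satisfies
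\begin{equation}
\label{E-small}
|t|\le2d\sqrt{8\rho}<6d\sqrt\rho\le n^6/3.
\end{equation}

On the other hand, the component of $h^{-1}\gamma h$ at $\frakl$ is
$\sigma k'$, where $k'=\kappa\,\xi_\frakl k_\frakl$ lies in
$\kappa K_\frakl$. We have $\det k'=1$ because
$\det\sigma=\varpi=\nrd\gamma$. Since $\frakl$ is the only prime over
$\ell$, we also have $t=\Tr_{F_\frakl/\BQ_\ell}(\tr\sigma k')$. Thus
\eqref{E-congruence} shows that $2t=\pm n^2+jn^6$ for some integer~$j$.
As $n$ is odd, $j$ is not zero, and so $|t|\ge(n^6-n^2)/2>n^6/3$. This
contradicts \eqref{E-small}, so hypothesis (b) holds.

\subsubsection*{Statement~\ref{genus}}
Let $K^+=K_\frakp\times K_\frakl\times\prod_{\fraks\ne\frakp,\frakl}I_\fraks$.
Every element of $K^+$ with determinant $1$ lies in $K$, so $\Gamma_K$
contains $\Gamma(1)\cap K^+$. The index of the latter group in
$\Gamma(1)$ is at most
$$[\GL_2(\widehat\calO):K^+]\le
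2n^{8d+4}\,\Nm\frakr\prod_{\fraks\mid\frakr}\Bigl(1+\frac1{\Nm\fraks}\Bigr)
\le2n^{8d+4}(\Nm\frakr)^2.$$
If $g_0$ is the genus of $\Gamma_K\backslash\calH$, then by the
Gauss--Bonnet formula the area of this quotient is at least
$4\pi(g_0-1)$. Fact~\ref{F-area} and the inequality
$\zeta_F(2)\le(\pi^2/6)^d$ now give
$$g_0\le1+4\cdot24^{-d}\,D^{3/2}\,(\Nm\frakr)^2\,n^{8d+4}.$$
We have $D\le f^d\le d^{O(d)}$ and
$\Nm\frakr\le(8\rho)^d/q=(8df^{3/2})^d\le d^{O(d)}$. The minimality of
$n$ gives $n^6<18d\,\ell^6\sqrt\rho\le d^{O(1)}q^{1/(2d)}$, so
$$n^{8d+4}\le d^{O(d)}q^{\frac{8d+4}{12d}}
=d^{O(d)}q^{\frac23+\frac1{3d}}.$$
This proves statement~\ref{genus}.
\end{proof}

To pass from one genus to all larger genera we use a result of Elkies,
Howe, Kresch, Poonen, Wetherell, and Zieve.

\begin{fact}[{\cite[Prop.~1.4]{EHKPWZ}}]
\label{F-double}
Every curve of genus $g_0$ over $\F_q$ has, for each integer $g\ge4g_0$,
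a double cover over $\F_q$ by a curve of genus~$g$.
\end{fact}

\begin{proof}[Proof of Theorems~{\rm\ref{T-specific}(2)} and~{\rm\ref{T-main}}]
A cover of a pointless curve is pointless. By
Theorem~\ref{T-specific}(1) and Fact~\ref{F-double}, for every odd prime
$d$ there are pointless curves over $\F_q$ of every genus
\begin{equation}
\label{E-range}
g\ge4\,d^{cd}\,q^{\frac23+\frac1{3d}}.
\end{equation}
For $q\ge3$, put $x=\max\bigl(3,\sqrt{\log q/\log\log q}\,\bigr)$ and use
Bertrand's postulate to choose a prime $d$ with $x\le d\le2x$. Then
$$\log4+cd\log d+\frac{\log q}{3d}=O\bigl(\sqrt{\log q\,\log\log q}\,\bigr).$$
After enlarging $c$, we obtain Theorem~\ref{T-specific}(2).

For Theorem~\ref{T-main}, fix an odd prime $d$ so large that
$(\frac32-\eps)(\frac23+\frac1{3d})<1$. Once $g$ is large enough,
\eqref{E-range} holds for all $q\le g^{3/2-\eps}$.
\end{proof}

\section{Examples of pointless plane curves}
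\label{S-plane}

Let $q=r^4$. Our examples are covers of the Hermitian curve
$$H\colon\quad X^{r+1}+Y^{r+1}+Z^{r+1}=0.$$
They rely on a well-known property of $H$, whose short proof we include.

\begin{lem}
\label{L-Hermitian}
Every $\F_{r^4}$-rational point of $H$ is rational over $\F_{r^2}$.
\end{lem}

\begin{proof}
Represent the point by a vector $P_0\in\F_q^3$, and let $P_i$ be obtained
from $P_0$ by raising each coordinate to the power $r^i$. Then $P_4=P_0$,
and $P_i\cdot P_{i+1}=0$ for all $i$, where the dot denotes the standard
bilinear form. If the point is not rational over $\F_{r^2}$, then $P_0$
and $P_2$ are linearly independent, and hence so are $P_1$ and~$P_3$.
These pairs span two mutually orthogonal planes, which cannot exist in a
nondegenerate space of dimension~$3$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-plane}}]
If a smooth plane curve of degree $s$ over $\F_q$ is pointless, then the
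Weil bound gives $r^4+1\le(s-1)(s-2)r^2$, so $s>r+1$.

For the upper bounds, let $k=2$ if $r$ is odd and $k=3$ if $r$ is even.
In both cases $k$ divides $r^2-1$. Choose $b\in\F_q^\times$ that is not a
$k$-th power, choose $\omega\in\F_q\smallsetminus\F_{r^2}$, and put
$\omega'=\omega^{r^2}$. Consider the plane curve of degree $k(r+1)$ given
by
$$C\colon\quad
(bx^k+y^k)^{r+1}+(\omega bx^k+\omega'y^k)^{r+1}+z^{k(r+1)}=0.$$

First we check that $C$ is smooth. The $r+1$ solutions $\eta$ of
$\eta^{r+1}=-1$ are distinct and lie in $\F_{r^2}$, and the sum of the
first two terms of the equation is
$$\prod_\eta\bigl((\omega-\eta)bx^k+(\omega'-\eta)y^k\bigr).$$
Each factor is separable, because its two coefficients are nonzero and
$k$ is prime to~$r$. No two factors are proportional, because
$\omega\ne\omega'$, so no two have a common zero. The product is
therefore a separable binary form. Since $k(r+1)$ is prime to $r$, it
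follows that $C$ is smooth, and hence geometrically irreducible.

Now suppose that $(x:y:z)$ is a point of $C$ with $x,y,z\in\F_q$. Put
$X=bx^k+y^k$ and $Y=\omega bx^k+\omega'y^k$. The equation of $C$ shows
that $x$ and $y$ are not both zero, so $X$ and $Y$ are not both zero. The
point $(X:Y:z^k)$ lies on~$H$. By Lemma~\ref{L-Hermitian} we can write
$(X,Y)=\mu(X_0,Y_0)$ with $\mu\in\F_q^\times$ and $X_0,Y_0\in\F_{r^2}$.
Solving for $bx^k$ and $y^k$, we find that
$$bx^k=\mu u\quad\text{and}\quad y^k=\mu u^{r^2},\qquad
\text{where } u=\frac{Y_0-\omega'X_0}{\omega-\omega'}.$$
Here $u\ne0$ because $\omega'\notin\F_{r^2}$. Hence
$b=(y/x)^k\,u^{1-r^2}$ is a $k$-th power in $\F_q$, contrary to our
choice. Thus $C$ is pointless.
\end{proof}

\end{document}
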